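\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{thm}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Rf}{Ref}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\tr}{tr}
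\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\radius}{\mathsf{radius}}
\DeclareMathOperator{\size}{\mathsf{size}}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\DeclareMathOperator{\rl}{\mathsf{rl}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\J{\mathcal{J}}
\def\OO{\mathcal{O}}
\def\X{\mathcal{X}}
\def\D{\mathsf{D}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\Ki{K^{\mathrm{inf}}}
\def\env{\mathrm{env}}

\begin{document}
\title{The radius of a log terminal singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary 13C60, 14B05; Secondary 13C14, 14F18, 16G50, 19D55}
\thanks{{\em Key words and phrases.} radius, reflexive module, Cohen-Macaulay module, log terminal singularity, multiplier ideal, cohomology annihilator}

\begin{abstract}
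Let $R$ be a log terminal singularity of dimension $d\ge2$ in characteristic zero. We prove that there is a maximal Cohen-Macaulay module $G$ such that every reflexive $R$-module is a direct summand, in the derived category, of a complex of length $d-2$ with terms in $\add G$. Hence the category of maximal Cohen-Macaulay modules has radius at most $d-2$, and this bound is sharp. Among isolated $\QQ$-Gorenstein singularities, the existence of $G$ characterizes the log terminal ones. This extends to all dimensions the theorem of Herzog, Auslander and Esnault on surface singularities of finite representation type. Both results come from a description of the multiplier ideal as an annihilator of cohomology.
\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a Cohen-Macaulay local ring and $\CM(R)$ its category of maximal Cohen-Macaulay modules. Dao and Takahashi \cite{DT} introduced the radius of $\CM(R)$, which counts the extensions needed to obtain all of its objects from the syzygies of one module. They proved that it is finite when $R$ is complete with perfect coefficient field, and gave evidence that its value reflects the singularity of $R$. In this paper we show that it detects log terminal singularities.

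The model is the case of surfaces. By theorems of Herzog \cite{He}, Auslander \cite{A} and Esnault \cite{E}, a complete normal surface singularity over $\CC$ has only finitely many indecomposable reflexive modules exactly when it is a quotient singularity, that is, when it is log terminal. In higher dimension, finite representation type is very rare. The usual substitute is a noncommutative crepant resolution \cite{V}. If $G$ is a generator and $\End_R(G)$ is such a resolution, then every reflexive module has a resolution of length $\dim R-2$ by modules in $\add G$. A $\QQ$-Gorenstein singularity with a noncommutative crepant resolution is log terminal \cite{SV,IY,DITW}, but the converse already fails for $x^2+y^2+z^2+w^3$; see \cite{D}.

Our first result says that, up to direct summands, the short resolutions exist over every log terminal singularity. In both theorems below, $R$ is a $\QQ$-Gorenstein normal local domain of dimension $d\ge2$, essentially of finite type over a field of characteristic zero.

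\begin{thmI}
Suppose that $R$ is log terminal. Then there is a module $G\in\CM(R)$ such that every reflexive $R$-module is a direct summand, in the derived category, of a complex
$$
0\to G_{d-2}\to\cdots\to G_1\to G_0\to0\qquad(G_i\in\add G).
$$
The radius of $\CM(R)$ is at most $d-2$. The same statements hold for the completion of $R$.
\end{thmI}

The length $d-2$ cannot be lowered for any $R$, even a regular one (Corollary \ref{lower}), and the bound on the radius is attained in every dimension (Example \ref{sharp}). By comparison, the bounds obtained for singularity categories in \cite{BFK,DT2} grow with the Loewy length or the multiplicity of the Jacobian ideal.

Our second result is a converse.

\begin{thmII}
Suppose that the canonical module of $R$ is locally free on the punctured spectrum, as is the case when $R$ is an isolated singularity or is Gorenstein. If every reflexive $R$-module is a direct summand of a complex as in Theorem I, for some fixed module $G$, then $R$ is log terminal.
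\end{thmII}

If, in addition, the index one cover of $R$ is Cohen-Macaulay and the residue field is uncountable, we obtain (Corollary \ref{radiff})
$$
R\text{ is log terminal}\iff\radius\CM(R)\le d-2.
$$
Both theorems follow from a more precise statement (Theorem \ref{main}). For Gorenstein $R$, it says that an element $r$ lies in the multiplier ideal of $R$ if and only if, for some $G$, multiplication by $r$ on every reflexive module factors through a complex as above.

The module $G$ is found by means of algebraic $K$-theory. We show that each top form on a resolution of singularities is the trace of a Hochschild class of the endomorphism ring of some Cohen-Macaulay module. The link between $NK$-groups and differential forms is due to Corti\~nas, Haesemeyer, Schlichting, Walker and Weibel \cite{CHSW,CHWW}. We combine it with Waldhausen's vanishing of Nil groups \cite{Wal}, applied to the additive category of Cohen-Macaulay modules. The Hochschild class then splits a truncated resolution of the diagonal, which yields generation as in Rouquier's work \cite{R}. For Theorem II we use Oppermann's method of bounding generation by families of modules \cite{O}. We detect the variation of a family with a differential form, in the spirit of Mumford \cite{M}.

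Section \ref{prelim} fixes terminology. Section \ref{defsec} introduces relative cohomology annihilators and relates them to the radius. Section \ref{mainsec} states Theorem \ref{main} and derives Theorems I and II from it. Its two halves are proved in Sections \ref{secI} and \ref{secII}. Section \ref{last} discusses sharpness, prime characteristic and the cases that remain open.

\section{Preliminaries}\label{prelim}

In this section we recall the invariants of \cite{DT} and some facts from birational geometry.

\begin{conv}
Apart from endomorphism rings, rings are commutative and Noetherian. Modules are finitely generated, except in bar resolutions, injective resolutions and local cohomology. We write $\D(R)$ for the derived category of all $R$-modules, $\Rf(R)$ for the category of reflexive modules, $\Syz^iM$ for an $i$-th syzygy of $M$, and $M^*$ for $\Hom_R(M,R)$. A Cohen-Macaulay module means a maximal one. A {\em generator} is a module with a chosen direct summand $R$. A ring is called {\em algebraic} if it is essentially of finite type over a field of characteristic zero.
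\end{conv}

\begin{dfn}[{\cite[\S2 and \S5]{DT}}]
Let $R$ be local and let $\G$ be a set of modules. Let $|\G|_1=\add\G$ consist of the direct summands of finite direct sums of modules in $\G$. Let $|\G|_{j+1}$ consist of the direct summands of modules $Z$ admitting an exact sequence $0\to Z'\to Z\to Z''\to0$ with $Z'\in|\G|_1$ and $Z''\in|\G|_j$. For a subcategory $\X$ of $\md R$, the numbers $\rank\X$, $\size\X$ and $\radius\X$ are the infima of the integers $s\ge0$ such that, for some module $C$,
$$
\X=|C|_{s+1},\qquad\X\subseteq|C|_{s+1},\qquad\X\subseteq|\{R,C,\Syz^1C,\Syz^2C,\dots\}|_{s+1},
$$
respectively. Thus $\radius\X\le\size\X\le\rank\X$.
\end{dfn}

This description of the radius agrees with the original one by \cite[Proposition 2.2]{DT}.

\begin{dfn}
An algebraic normal domain $R$ is {\em $\QQ$-Gorenstein} if its canonical divisor is $\QQ$-Cartier. In that case, let $v$ be the valuation of a prime divisor on a resolution of singularities $Y\to\Spec R$. Its {\em log discrepancy} $a_R(v)$ is one plus the coefficient of that divisor in the relative canonical divisor. The {\em multiplier ideal} of $R$ is
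$$
\J(R)=\{\,r\in R\mid v(r)+a_R(v)>0\text{ for all such }v\,\}.
$$
The ring $R$ is {\em log terminal} if $\J(R)=R$.
\end{dfn}

\begin{rem}\label{facts}
We use the following standard facts; for (2)--(4) see \cite[5.19--5.22]{KM}.
\begin{enumerate}[(1)]
\item
Suppose that the canonical module $\omega_R$ is free, generated by a top form $\sigma$. Then $\J(R)$ consists of the $r$ such that $r\sigma$ is regular on one, equivalently every, resolution. By flat base change, this ideal commutes with localization, smooth extension and extension of the ground field.
\item
Let $R$ be local, and let $m>0$ be least such that the reflexive power $\omega_R^{(m)}$ is free. The {\em index one cover} $T=\bigoplus_{i=0}^{m-1}\omega_R^{(i)}$ is a normal local domain, finite over $R$, with $\omega_T\cong T$. It is \'etale over the locus where $\omega_R$ is locally free.
\item
If a valuation $w$ over $T$ extends $v$ with ramification index $\epsilon$, then $a_T(w)=\epsilon\,a_R(v)$. Hence $\J(R)=\J(T)\cap R$.
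\item
Log terminal rings are Cohen-Macaulay. In particular, if $R$ is log terminal, then $T$ is Gorenstein.
\end{enumerate}
\end{rem}

\section{Definition of the relative cohomology annihilator}\label{defsec}

Here we define the two invariants used in the paper and establish their formal properties. The first is a variant of the weak resolution dimension studied in \cite{O}.

\begin{dfn}
Let $G$ be an $R$-module. A {\em $G$-complex of length $s$} is a complex $0\to G_s\to\cdots\to G_0\to0$ with $G_i\in\add G$ placed in homological degree $i$. The {\em resolution length} $\rl\X$ of a subcategory $\X$ of $\md R$ is the infimum of the integers $s\ge0$ with the following property: for some $G$, every module in $\X$ is a direct summand in $\D(R)$ of a $G$-complex of length $s$.
\end{dfn}

Such complexes bound the rank, and hence the radius. The argument is close to that of \cite[Lemma 5.8]{DT}.

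\begin{prop}\label{rank}
Let $R$ be a Cohen-Macaulay local ring with a canonical module, and let $G\in\CM(R)$. If every Cohen-Macaulay module is a direct summand of a $G$-complex of length $s$, then $\rank\CM(R)\le s$.
\end{prop}

\begin{proof}
Let $C$ be a bounded complex of modules with $H^i(C)=0$ for $i<0$. Choose a bounded above resolution $F\to C$ by finitely generated free modules, and let $Z(C)$ be the cokernel of $F^{-1}\to F^0$. Up to free summands, $Z(C)$ is independent of $F$, preserves direct sums, and satisfies $Z(M[-i])=\Syz^iM$ for a module $M$ and $i\ge0$. An exact triangle of such complexes comes from a termwise split exact sequence of resolutions. Since $H^{-1}$ vanishes, it gives a short exact sequence of the modules $Z(-)$.

Put $(-)^\dagger=\Hom_R(-,\omega_R)$ and $H=R\oplus\bigoplus_{i=0}^s\Syz^i(G^\dagger)$. Let $X\in\CM(R)$. Apply the hypothesis to $X^\dagger$ and dualize. Then $X$ is a direct summand of a complex $C=(C^0\to\cdots\to C^s)$ with $C^i\in\add G^\dagger$. The brutal filtration of $C$ shows that $Z(C)\in|H|_{s+1}$, and hence $X\in|H|_{s+1}$. As $H$ is Cohen-Macaulay, we get $\CM(R)=|H|_{s+1}$.
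\end{proof}

\begin{nota}
For a generator $G$, put $\Lambda=\End_R(G)$ and let $e\in\Lambda$ be the projection onto $R$. Then $\Lambda e=G$, $e\Lambda=G^*$ and $e\Lambda e=R$. We use right $\Lambda$-modules. The functor $M\mapsto Me$ is exact, so it gives maps
$$
\Ext_\Lambda^i(M,N)\to\Ext_R^i(Me,Ne),\qquad\xi\mapsto\xi e.
$$
For an $R$-module $L$, both $\Hom_R(G,L)$ and $L\otimes_RG^*$ are $\Lambda$-modules that this functor sends to $L$.
\end{nota}

\begin{dfn}
Let $G$ be a generator and $i\ge0$. The {\em cohomology annihilator relative to $G$} is the ideal $\ca_G^i(R)$ of elements $r\in R$ such that $r\cdot\xi e=0$ for all $L\in\md R$, $N\in\md\Lambda$ and $\xi\in\Ext_\Lambda^i(L\otimes_RG^*,N)$.
\end{dfn}

For $G=R$ this is the ideal $\ca^i(R)$ of Iyengar and Takahashi \cite{IT}.

\begin{rem}\label{univ}
A projective resolution of $M=L\otimes_RG^*$ defines a {\em universal class} in $\Ext_\Lambda^i(M,\Syz^iM)$, of which every $\xi$ is a pushforward. So it suffices to test $r$ on one universal class for each $L$. Flat base change takes universal classes to universal classes.
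\end{rem}

The next proposition connects the two definitions.

\begin{prop}\label{interp}
Let $R$ be a normal domain, $G$ a generator and $s\ge0$. The following are equivalent for $r\in R$:
\begin{enumerate}[\rm(1)]
\item $r\in\ca_G^{s+3}(R)$;
\item for every reflexive module $X$, the morphism $r:X\to X$ factors in $\D(R)$ through a $G$-complex of length $s$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider exact sequences $0\to X\to F_1\to F_0\to L\to0$ with $F_0,F_1$ free. Every module occurs as $L$, and the modules that occur as $X$ are exactly the reflexive ones. There is an induced exact sequence
$$
0\to\Hom_R(G,X)\to\Hom_R(G,F_1)\to\Hom_R(G,F_0)\to L\otimes_RG^*\to0.
$$
Successive right $\add G$-approximations give a resolution $G_\bullet\to X$ such that $\Hom_R(G,G_\bullet)$ is a projective resolution of $\Hom_R(G,X)$. Its brutal truncation fits into an exact triangle
$$
K[s]\to G_{\le s}\to X\xrightarrow{c}K[s+1].
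$$
Let $\xi$ be the resulting universal class of $L\otimes_RG^*$ in degree $s+3$. Then $\xi e$ corresponds to $\pm c$ under $\Ext_R^{s+3}(L,K)\cong\Ext_R^{s+1}(X,K)$. So (1) holds if and only if $r:X\to X$ lifts to $G_{\le s}$ for every $X$.

Now let $C$ be any $G$-complex of length $s$. A morphism $C\to X$ in $\D(R)$ factors through $H_0(C)$, so it is a chain map. It lifts to $G_{\le s}$ because $\Hom_R(G,G_\bullet)$ is a resolution. This proves the equivalence.
\end{proof}

We shall need to change the ring. The important point is (2) below: localizing lowers the cohomological degree.

\begin{prop}\label{change}
Let $G$ be a generator, $\p$ a prime ideal of $R$ and $i\ge0$.
\begin{enumerate}[\rm(1)]
\item One has $\ca_G^i(R)R_\p\subseteq\ca_{G_\p}^i(R_\p)$.
\item If $(R,\m)$ is local and $\p\ne\m$, then $\ca_G^{i+1}(R)R_\p\subseteq\ca_{G_\p}^i(R_\p)$.
\item If $(R,\m)$ is local, then $\ca_G^i(R)\widehat R\subseteq\ca_{\widehat G}^i(\widehat R)$.
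\end{enumerate}
\end{prop}

\begin{proof}
(1) This follows from Remark \ref{univ}.

(2) Let $r\in\ca_G^{i+1}(R)$ and choose $z\in\m\setminus\p$. Every $R_\p$-module has the form $L_\p$, where $z$ is a nonzerodivisor on the $R$-module $L$. Put $M=L\otimes_RG^*$ and let $\xi\in\Ext_\Lambda^i(M,N)$ be a universal class. Let $\overline M$ be the quotient of $M$ by its $z$-power torsion submodule, so that $\overline Me=L$. Some power $z^a$ kills this submodule. Hence $z^a\xi$ comes from a class $\overline\xi\in\Ext_\Lambda^i(\overline M,N)$.

For $j>0$, the sequence $0\to\overline M\xrightarrow{z^j}\overline M\to\overline M/z^j\overline M\to0$ gives a composite
$$
(L/z^jL)\otimes_RG^*=M/z^jM\to\overline M/z^j\overline M\to\overline M[1]\xrightarrow{\overline\xi}N[i+1].
$$
After applying $e$, it is killed by $r$. Thus $rz^a\cdot\xi e$ lies in the kernel of the connecting map $\Ext_R^i(L,Ne)\to\Ext_R^{i+1}(L/z^jL,Ne)$, which is $z^j\Ext_R^i(L,Ne)$. As $j$ is arbitrary, Krull's intersection theorem gives $rz^a\cdot\xi e=0$. Now localize at $\p$.

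(3) Let $r\in\ca_G^i(R)$. Let $L$ be an $\widehat R$-module, $M=L\otimes_{\widehat R}\widehat G^*$ and $\xi\in\Ext^i_{\widehat\Lambda}(M,N)$. By the Artin-Rees lemma and Krull's theorem, $\Ext^i_{\widehat R}(L,Ne)$ embeds in $\prod_j\Ext^i_{\widehat R}(L,Ne/\m^jNe)$. So we may assume that $N$ has finite length. The terms of its minimal injective resolution are then $\m$-power torsion, again by the Artin-Rees lemma. A cocycle representing $\xi$ therefore kills some $\m^jM$, and $\xi$ comes from $\Ext^i_{\widehat\Lambda}(M/\m^jM,N)$. This group equals $\Ext^i_\Lambda((L/\m^jL)\otimes_RG^*,N)$, whence $r\cdot\xi e=0$.
\end{proof}

\begin{cor}\label{lower}
Let $R$ be a normal local domain of dimension $d\ge2$. Then $\rl\Rf(R)\ge d-2$.
\end{cor}

\begin{proof}
Over a field, $\ca^0_G$ is zero for every generator $G$. Applying Proposition \ref{change}(2) along a chain of primes of length $d$, we get $\ca_G^d(R)=0$ for every generator $G$ over $R$. For $d\ge3$ the assertion now follows from Proposition \ref{interp}, and for $d=2$ it is trivial.
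\end{proof}

\section{The multiplier ideal as an annihilator}\label{mainsec}

The following theorem is the main result of the paper.

\begin{thm}\label{main}
Let $R$ be an algebraic $\QQ$-Gorenstein normal local domain of dimension $d\ge2$.
\begin{enumerate}[\rm(1)]
\item
If the index one cover of $R$ is Cohen-Macaulay, then $\J(R)\subseteq\ca_G^{d+1}(R)$ for some Cohen-Macaulay generator $G$.
\item
If $\omega_R$ is locally free on the punctured spectrum, then $\ca_G^{d+1}(R)\subseteq\J(R)$ for every generator $G$.
\end{enumerate}
In particular, if $R$ is Gorenstein or $d=2$, then $\J(R)$ is the largest of the ideals $\ca_G^{d+1}(R)$.
\end{thm}

We prove it in the next two sections. Theorems I and II are contained in the first two corollaries.

\begin{cor}\label{corI}
Let $R$ be an algebraic log terminal local ring of dimension $d\ge2$, or the completion of such a ring. Then there is $G\in\CM(R)$ such that every reflexive module is a direct summand of a $G$-complex of length $d-2$. One has
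$$
\radius\CM(R)\le\size\CM(R)\le\rank\CM(R)\le d-2=\rl\Rf(R).
$$
\end{cor}

\begin{proof}
By Remark \ref{facts}(4), Theorem \ref{main}(1) and Proposition \ref{change}(3), we have $1\in\ca_G^{d+1}(R)$ for a Cohen-Macaulay generator $G$. Apply Propositions \ref{interp} and \ref{rank} and Corollary \ref{lower}.
\end{proof}

\begin{cor}\label{corII}
Let $R$ be as in Theorem \ref{main}, with index one cover $T$.
\begin{enumerate}[\rm(1)]
\item If $\omega_R$ is locally free on the punctured spectrum, then $R$ is log terminal if and only if $\rl\Rf(R)=d-2$.
\item In general, $R$ is log terminal if and only if $\rl\Rf(T)=d-2$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $\rl\Rf(R)=d-2$, then $1\in\ca_G^{d+1}(R)$ for some generator $G$, and Theorem \ref{main}(2) gives $\J(R)=R$. The converse is Corollary \ref{corI}.

(2) Apply (1) to $T$ and use Remark \ref{facts}(3).
\end{proof}

For surfaces, the multiplier ideal measures exactly how far $R$ is from having finite representation type.

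\begin{cor}
Let $R$ be as in Theorem \ref{main} with $d=2$, and let $r\in R$. Then $r\in\J(R)$ if and only if there is a module $G$ such that multiplication by $r$ on every Cohen-Macaulay module factors through a module in $\add G$.
\end{cor}

\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{interp} for $s=0$.
\end{proof}

\section{Proof of Theorem I}\label{secI}

We prove Theorem \ref{main}(1) in three steps. Since $K$-theory is compared with Hochschild homology over $\QQ$, the first two steps concern finitely generated $\QQ$-algebras. The third passes to arbitrary ground fields.

\begin{nota}\label{B}
Let $B$ be a Gorenstein normal domain of dimension $n\ge2$, finitely generated over $\QQ$. Assume that $\omega_B$ is free, generated by an $n$-form $\sigma$. Let $F$ be the fraction field of $B$. Unadorned tensor products, differential forms and Hochschild homology $HH$ are taken over $\QQ$. For a generator $G$ with endomorphism ring $\Lambda$, Morita invariance gives a map
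$$
\tr:HH_n(\Lambda)\to HH_n(\End_F(G\otimes_BF))\cong HH_n(F)\cong\Omega_F^n=F\sigma.
$$
\end{nota}

\subsection{Differential forms as traces}

We recall what is needed from $K$-theory. Let $K$ denote rational nonconnective $K$-theory, $HN$ negative cyclic homology, and $\Ki$ the homotopy fiber of the Chern character $K\to HN$. These are Morita invariant functors on small $\QQ$-linear dg categories, and are defined on schemes through perfect complexes. For such a functor $E$, let $NE(\C)$ be the cofiber of the split map $E(\C)\to E(\C\otimes\QQ[t])$. There is a natural exact sequence
$$
NK_{m+1}\to NHN_{m+1}\to N\Ki_m\to NK_m.
$$
We use the following results.
\begin{enumerate}[(K1)]
\item
Let $W'\to W$ be a proper morphism of schemes of finite type over $\QQ$ that is an isomorphism over the complement of a closed subscheme $Z$. Let $Z'$ be the preimage of $Z$. Then $\Ki(W)$ is the homotopy pullback of $\Ki(W')\to\Ki(Z')\leftarrow\Ki(Z)$. See \cite[Theorem 4.6]{CHSW} or \cite[Appendix A]{LT}.
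\item
The functor $NK$ vanishes on regular Noetherian schemes \cite{Q}.
\item
Let $\C$ be an idempotent complete additive category. Let $\Nil\C$ be the exact category of objects of $\C$ with a nilpotent endomorphism, a sequence being exact if it is split exact in $\C$. For $m\ge1$, the group $NK_m(\C)$ is isomorphic to the cokernel of $K_{m-1}(\C)\to K_{m-1}(\Nil\C)$. See \cite{LS}.
\end{enumerate}

The proof of the next lemma is Waldhausen's argument for regular coherent rings \cite{Wal}.

\begin{lem}\label{nk}
Let $\C$ be the additive category of Cohen-Macaulay $B$-modules, in which only split sequences count as exact. Then $NK_m(\C)=0$ for all $m\ge1$.
\end{lem}

\begin{proof}
By \cite{AB}, every $B$-module $L$ fits into an exact sequence $0\to L'\to X\to L\to0$ with $X\in\C$ and $L'$ of finite projective dimension. One has $\Ext_B^{>0}(\C,L'')=0$ for every $L''$ of finite projective dimension. Hence the functor $\Hom_B(-,L)$ on $\C$ has a finite resolution by representable functors. Apply this to kernels of morphisms in $\C$. It follows that the category $\md\C$ of finitely presented contravariant functors on $\C$ is abelian, and that all of its objects have finite projective dimension. Its projective objects form a category equivalent to $\C$.

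Let $(M,g)$ be an object of the abelian category $\Nil(\md\C)$, with $g^l=0$. If $P\to M$ is a surjection from a projective object, then $(M,g)$ is a quotient of $P^{\oplus l}$ with the shift endomorphism. So $(M,g)$ has a finite resolution by objects of $\Nil\C$. It is also filtered by the kernels of the powers of $g$, with $g$ acting as zero on the layers. The resolution and d\'evissage theorems \cite{Q} now give
$$
K_{m-1}(\Nil\C)\cong K_{m-1}(\Nil(\md\C))\cong K_{m-1}(\md\C)\cong K_{m-1}(\C),
$$
with all maps induced by inclusions. We conclude by (K3).
\end{proof}

\begin{lem}\label{top}
Let $W$ be a scheme of finite type over $\QQ$ of dimension at most $w$.
\begin{enumerate}[\rm(1)]
\item One has $N\Ki_m(W)=0$ for $m>w$.
\item If $W$ is smooth, then the natural maps
$$
N\Ki_w(W)\leftarrow NHN_{w+1}(W)\to NHH_{w+1}(W)=H^0(W,\Omega_W^w)\otimes\QQ[t]\,dt
$$
are isomorphisms.
\end{enumerate}
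\end{lem}

\begin{proof}
First let $W$ be smooth. By (K2), $NHN_{m+1}(W)\cong N\Ki_m(W)$ for all $m$. By the Hochschild-Kostant-Rosenberg theorem and Zariski descent, $NHH_m(W)$ vanishes for $m>w+1$ and is as displayed for $m=w+1$. Negative cyclic homology is obtained from Hochschild homology by taking homotopy fixed points of a circle action. So it vanishes in the same range and has the same top group. This proves (2), and (1) for smooth $W$.

For general $W$ we use induction on the dimension. By (K1) we may assume that $W$ is reduced. Take a resolution $W'\to W$. The schemes $Z$ and $Z'$ in (K1) can be chosen of smaller dimension than $W$. Applying (K1) to this square and to its product with the affine line gives an exact sequence
\begin{equation}\label{mv}
N\Ki_{m+1}(Z')\to N\Ki_m(W)\to N\Ki_m(W')\oplus N\Ki_m(Z)\to N\Ki_m(Z'),
\end{equation}
from which (1) follows.
\end{proof}

\begin{prop}\label{forms}
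There is a Cohen-Macaulay generator $G$ over $B$ such that the image of $\tr:HH_n(\End_B(G))\to F\sigma$ contains $\J(B)\sigma$.
\end{prop}

\begin{proof}
Let $Y\to\Spec B$ be a resolution, and let $\alpha\in\J(B)\sigma=H^0(Y,\Omega_Y^n)$. By Lemma \ref{top}(2), the form $\alpha\wedge dt$ determines an element $y\in NHN_{n+1}(Y)\cong N\Ki_n(Y)$. By \eqref{mv} and Lemma \ref{top}(1), it is the image of some $x\in N\Ki_n(B)$.

Let $\C$ be as in Lemma \ref{nk}. The functor $-\otimes_BF$ on projective $B$-modules factors as
$$
\add B\to\C\to\md F.
$$
Since $NK_n(\C)=0$, the image of $x$ in $N\Ki_n(\C)$ lifts to an element $z\in NHN_{n+1}(\C)$. The images of $y$ and $z$ in $NHN_{n+1}(F)$ both map to the image of $x$ in $N\Ki_n(F)$. They are therefore equal, because $NK_{n+1}(F)=0$.

By the K\"unneth formula, the coefficient of $dt$ defines a natural transformation $NHH_{n+1}\to HH_n$. Let $\gamma\in HH_n(\C)$ be the image of $z$ under $NHN_{n+1}\to NHH_{n+1}\to HH_n$. By naturality, $\gamma$ maps to $\alpha$ in $HH_n(F)$.

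A Hochschild cycle of $\C$ involves only finitely many objects. So $\gamma$ comes from $HH_n(\End_B(G))$ as soon as $\add G$ contains them. Do this for a finite set of generators $\alpha$ of $\J(B)\sigma$, and let $G$ be the direct sum of $B$ and all the objects involved. Since $\tr$ is $B$-linear, this $G$ works.
\end{proof}

\subsection{Splitting the diagonal}

Put $B^\env=B\otimes B$. The relative dualizing complex of $B$ over $\QQ$ is $\omega_B[n]\cong B[n]$. So \cite[Theorem 1]{AILN} gives an isomorphism
$$
\RHom_{B^\env}(B,M\otimes N)\cong\RHom_B(\RHom_B(M,B[n]),N),
$$
natural in the $B$-modules $M$ and $N$. We use it to turn Hochschild classes into annihilators.

\begin{prop}\label{diag}
Let $G$ be a Cohen-Macaulay generator over $B$, let $\Lambda=\End_B(G)$, and let $r\in B$. If $r\sigma=\tr\gamma$ for some $\gamma\in HH_n(\Lambda)$, then $r\in\ca_G^{n+1}(B)$.
\end{prop}

\begin{proof}
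Let $P$ be the bar resolution of $\Lambda$, with $P_i=\Lambda\otimes\Lambda^{\otimes i}\otimes\Lambda$. Then $Q=ePe$ is a resolution of $B$ by the $B^\env$-modules
$$
Q_i=G^*\otimes\Lambda^{\otimes i}\otimes G.
$$
It is the Hochschild complex of $\Lambda$ with coefficients in the bimodule $G^*\otimes G$, where $\Lambda$ acts on the right of $G^*$ and on the left of $G$. As $G$ is Cohen-Macaulay, $\RHom_B(G^*,B)=G$. Hence
$$
\RHom_{B^\env}(B,G^*\otimes G)\cong\RHom_B(G,G)[-n].
$$
By naturality, this gives an isomorphism of $\Lambda$-bimodules
\begin{equation}\label{bimod}
\Ext_{B^\env}^n(B,G^*\otimes G)\cong\Lambda.
\end{equation}
The functors $\Ext^j_{B^\env}(B,-)$ commute with direct sums, since $B^\env$ is Noetherian. So $\Ext_{B^\env}^j(B,Q_i)=0$ for $j<n$, and the complex $\Ext_{B^\env}^n(B,Q_\bullet)$ is the Hochschild complex of $\Lambda$ with coefficients in $\Lambda$. The brutal filtration of $Q_{\le n}$ now shows that
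$$
\Hom_{\D(B^\env)}(B,Q_{\le n})=\ker\bigl(\Ext_{B^\env}^n(B,Q_n)\to\Ext_{B^\env}^n(B,Q_{n-1})\bigr),
$$
which is the module of Hochschild $n$-cycles of $\Lambda$. Compose with the augmentation $Q_{\le n}\to B$. A boundary factors through $Q_{n+1}[n]\to Q_{\le n}$, so it is sent to zero. We obtain a $B$-linear map
$$
\theta:HH_n(\Lambda)\to\Hom_{B^\env}(B,B)=B.
$$

We claim that $\theta=u\cdot\tr/\sigma$ for a unit $u$ of $B$. Let $0\ne f\in B$ be such that $B_f$ is regular. The same construction for $B_f$ and $G_f$, using the localization of \eqref{bimod}, gives a map $\theta_f:HH_n(\Lambda_f)\to B_f$. It is compatible with $\theta$ and with further localization. The module $G_f$ is projective, so $\tr$ identifies $HH_n(\Lambda_f)$ with $B_f\sigma$. Also, $B_f$ has projective dimension $n$ over $B_f\otimes B_f$, so the truncated augmentation splits in the derived category and $\theta_f$ is surjective. Therefore $\theta_f=u\cdot\tr/\sigma$ for a unit $u$ of $B_f$. By compatibility, $u\in F$ does not depend on $f$. Thus $u$ is a unit at every prime of height one, and the claim follows since $B$ is normal.

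Consequently, multiplication by $r=\theta(u^{-1}\gamma)$ on $B$ factors in $\D(B^\env)$ through $Q_{\le n}\to B$. Let $L$ be a $B$-module. Applying $L\otimes_B^{\mathbf L}-$, we factor $r:L\to L$ in $\D(B)$ as
$$
L\to L\otimes_B^{\mathbf L}Q_{\le n}\to L\otimes_BQ_{\le n}\to L.
$$
Put $M=L\otimes_BG^*$. The last map is obtained by applying $e$ to the augmentation $M\otimes_\Lambda P_{\le n}\to M$. The source of this augmentation is a complex of free $\Lambda$-modules in degrees $0,\dots,n$, so its composite with any $\xi:M\to N[n+1]$ is zero. Hence $r\cdot\xi e=0$.
\end{proof}

\begin{cor}\label{smooth}
Let $G$ be as in Proposition \ref{forms}. Let $B'$ be a domain that is \'etale over a polynomial ring $B[z_1,\dots,z_l]$, and let $S$ be a localization of $B'$ at a prime ideal. Then $\J(B)S\subseteq\ca_{G\otimes_BS}^{\dim S+1}(S)$.
\end{cor}

\begin{proof}
The ring $B'$ is as in Notation \ref{B}, with dimension $n+l$ and generator $\sigma'=\sigma\wedge dz_1\wedge\cdots\wedge dz_l$. Let $r\in\J(B)$ and write $r\sigma=\tr\gamma$. The external product of $\gamma$ with $dz_1\wedge\cdots\wedge dz_l$ gives a class in $HH_{n+l}(\Lambda\otimes_BB')$ with trace $r\sigma'$. By Proposition \ref{diag}, $r\in\ca_{G\otimes_BB'}^{n+l+1}(B')$.

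Write $S=B'_\p$. As $B'$ is an affine domain, there is a chain of primes of length $n+l-\dim S$ from $\p$ to a maximal ideal. Apply Proposition \ref{change}(1) at that maximal ideal, and then Proposition \ref{change}(2) along the chain.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}

Suppose first that $R$ is Gorenstein. Write $R=A_\p$, where $A$ is finitely generated over a field $k$ of characteristic zero. Choose a finitely generated subfield $k_0\subseteq k$ over which $A$ and $\p$ are defined, say $A=A_0\otimes_{k_0}k$ and $\p=\p_0A$. For each finitely generated field $k'$ with $k_0\subseteq k'\subseteq k$, let $R_{k'}$ be the localization of $A_0\otimes_{k_0}k'$ at the prime ideal generated by $\p_0$. Then $R$ is the filtered union of the rings $R_{k'}$ and is faithfully flat over each of them. They are Gorenstein normal local domains of dimension $d$.

The ring $R_{k_0}$ is essentially of finite type over $\QQ$. The normal locus, the Gorenstein locus and the free locus of the canonical module are open, so $R_{k_0}$ is a localization of a ring $B$ as in Notation \ref{B}. Take $G$ as in Proposition \ref{forms}. Each $k'$ is a finite separable extension of a purely transcendental extension of $k_0$. So each $R_{k'}$ is a ring $S$ as in Corollary \ref{smooth}, and
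$$
\J(B)R_{k'}\subseteq\ca_{G\otimes_BR_{k'}}^{d+1}(R_{k'}).
$$
Every $R$-module is extended from some $R_{k'}$. By Remarks \ref{univ} and \ref{facts}(1), we get
$$
\J(R)=\J(B)R\subseteq\ca_{G\otimes_BR}^{d+1}(R),
$$
and $G\otimes_BR$ is a Cohen-Macaulay generator.

In general, the index one cover $T$ is Gorenstein by hypothesis. Choose a Cohen-Macaulay generator $G$ over $T$ with $\J(T)\subseteq\ca_G^{d+1}(T)$. It is also a Cohen-Macaulay generator over $R$. Let $r\in\J(R)\subseteq\J(T)$, and let $X$ be a reflexive $R$-module. Then $\Hom_R(T,X)$ is a reflexive $T$-module. By Proposition \ref{interp}, multiplication by $r$ on it factors through a $G$-complex of length $d-2$. Over $R$, the module $X$ is a direct summand of $\Hom_R(T,X)$, so the same is true for $X$. Proposition \ref{interp} now gives $r\in\ca_G^{d+1}(R)$.
\qed

\section{Proof of Theorem II}\label{secII}

In this section we prove Theorem \ref{main}(2). From a form with a pole, we construct a reflexive module with a long nonzero product of self-extensions, each invisible to a prescribed module $G$.

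\begin{dfn}
Let $R$ be local of dimension $d$, and let $\G$ be a set of modules. A class $\delta\in\Ext_R^1(X,X)$ is a {\em $\G$-ghost} if it induces the zero map $\Ext_R^j(G,X)\to\Ext_R^{j+1}(G,X)$ for all $G\in\G$ and $0\le j\le d$.
\end{dfn}

The following is a form of the ghost lemma; compare \cite{R,O}.

\begin{lem}\label{ghost}
Let $c\in\Ext_R^{d-1}(X,X)$ be a product of $d-1$ $\G$-ghosts. Let $C$ be either a module in $|\G|_{d-1}$ or a $G$-complex of length $d-2$ with $G\in\G$. Then $c\circ g=0$ for every morphism $g:C\to X$ in $\D(R)$.
\end{lem}

\begin{proof}
Let $\delta$ be a $\G$-ghost. Suppose that $0\to Z'\to Z\to Z''\to0$ is exact with $Z'\in\add\G$, and let $g:Z\to X[j]$ with $0\le j\le d$. Then $\delta g$ vanishes on $Z'$, so it factors through a morphism $Z''\to X[j+1]$. Similarly, let $C$ be a $G$-complex of length $s$ and $g:C\to X$. Then $\delta g$ vanishes on the term of degree zero. So it factors through $C'[1]$, where $C'$ is a $G$-complex of length $s-1$, or zero if $s=0$. In both cases the assertion follows by induction.
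\end{proof}

We also use the trace map $\tr:\Ext_U^j(E,E)\to H^j(U,\OO_U)$ of a perfect complex $E$ on a Noetherian scheme $U$. It is linear, it is the identity for $E=\OO_U$, and it satisfies $\tr(gh)=\pm\tr(hg)$. If $E$ has a finite filtration with perfect layers, then the trace of a morphism in the filtered derived category is the sum of its traces on the layers. See \cite[Chapitre V, 3.7]{Il}.

\begin{prop}\label{family}
Let $R$ be as in Theorem \ref{main}(2), with index one cover $T$. Let $r\in R$, and suppose that $v(r)+a_R(v)\le0$ for a divisorial valuation $v$ centered at the maximal ideal. Let $\G$ be a finite set of $R$-modules; if the residue field is uncountable, $\G$ may be countable. Then there are a reflexive $R$-module $X$ and a product $c\in\Ext_R^{d-1}(X,X)$ of $d-1$ $\G$-ghosts such that $rc\ne0$. If $T$ is Cohen-Macaulay, then so is $X$.
\end{prop}

\begin{proof}
Enlarging the ground field $k$ inside $R$, we may assume that the residue field is finite over $k$. Then $(T,\m)$ is the local ring of a closed point on a $d$-dimensional $k$-variety. In this proof, differential forms are taken over $k$. Let $\sigma$ generate $\omega_T$ and put $\alpha=r\sigma$. By Remark \ref{facts}(3), $\alpha$ has a pole at a divisorial valuation $w$ over $T$ centered at $\m$.

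{\em Step 1. A family of curves.}
Choose $y_1,\dots,y_{d-1}$ in the valuation ring $\OO_w$ whose residues are algebraically independent over $k$, and put $A=k[y_1,\dots,y_{d-1}]$. Let $W\subseteq\OO_w$ be the normalization of $T[y_1,\dots,y_{d-1}]$. It is finite over $T\otimes_kA$, and it is a localization of a normal affine $k$-domain $W_0\supseteq A$ of dimension $d$. The center $\q$ of $w$ on $W$ contains $\m$ and satisfies $\q\cap A=0$. So $\q$ has height one, $W_\q=\OO_w$, and $W/\q$ is a finite extension of $A$. Near $\q$ we can write
\begin{equation}\label{pole}
\alpha=\tau^{-b}\eta,\qquad b>0,\quad0\ne\tau\in\q,
\end{equation}
where $\eta$ is a local generator of $\Omega_W^d$. Choose $0\ne f\in\m$ such that $T_f=W_f$ and this ring is regular.

For $s\in k^{d-1}$, let $\n=(y_1-s_1,\dots,y_{d-1}-s_{d-1})\subseteq A$ and $V=W/\n W$. Then $V$ is finite over $T$. The generic fiber of $W_0$ over $A$ is a normal curve in characteristic zero, so it is smooth. Also, $W_0/gW_0$ has finite general fibers over $A$ for each $g\ne0$. Hence the following hold for general $s$:
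\begin{enumerate}[(a)]
\item $W_0$ is smooth over a neighborhood of $\n$, so that $V$ is a regular semilocal ring of pure dimension one;
\item $f$ and $\tau$ are nonzerodivisors on $V$;
\item $V$ has a maximal ideal that contains the image of $\q$ and at which \eqref{pole} is valid.
\end{enumerate}
By (b) and (c), the image $\overline\alpha$ of $\alpha$ in $(\Omega_W^d\otimes_WV)_f$ satisfies
\begin{equation}\label{notin}
\overline\alpha\notin\Omega_W^d\otimes_WV.
\end{equation}

{\em Step 2. A family of modules.}
Take an exact sequence of $T\otimes_kA$-modules
\begin{equation}\label{res}
0\to\widetilde X\to\widetilde F_{d-1}\to\cdots\to\widetilde F_0\to W\to0
\end{equation}
with each $\widetilde F_i$ free. By (a), all of its terms are flat over a neighborhood of $\n$. So it remains exact after tensoring with an $A$-module $N$ of finite length supported at $\n$. In particular, $X=\widetilde X/\n\widetilde X$ is a $d$-th syzygy of $V$ over $T$. It is therefore reflexive over $T$ and over $R$, and it is Cohen-Macaulay if $T$ is.

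Identify $A/\n$ with $k$. Let $\epsilon\in\Ext_A^{d-1}(k,k)$ be the composite $k\to A[d-1]\to k[d-1]$, whose first map projects the Koszul resolution onto its top term. Since $\Ext_A^*(k,k)$ is an exterior algebra, $\epsilon$ is a product of $d-1$ classes of degree one. Tensoring their extensions with $\widetilde X$ gives classes $\delta_1,\dots,\delta_{d-1}\in\Ext_T^1(X,X)$. Let $c$ be their product. We use the same letters for the classes obtained by restricting scalars to $R$.

Let $G\in\G$, with free resolution $P$ over $R$. By generic flatness, for general $s$ the terms of $\Hom_R(P,\widetilde X)$ and the cokernels of its differentials in degrees at most $d+2$ are flat over a neighborhood of $\n$. For $j\le d$, the functor
$$
N\mapsto\Ext_R^j(G,\widetilde X\otimes_AN)=\Ext_R^j(G,\widetilde X)\otimes_AN
$$
is then exact on the modules $N$ above, so the connecting maps induced by the $\delta_i$ vanish. The conditions on $s$ exclude finitely many proper closed subsets for each $G$. Under our hypothesis on $\G$, we can thus fix $s$ so that (a)--(c) hold and all $\delta_i$ are $\G$-ghosts.

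It remains to prove that $rc\ne0$ in $\Ext_R^{d-1}(X,X)$. Assume the contrary.

{\em Step 3. Traces.}
Let $U$ be the punctured spectrum of $T$. The map $\pi$ from $U$ to the punctured spectrum of $R$ is finite \'etale by Remark \ref{facts}(2). So the counit $\pi^*\pi_*(X|_U)\to X|_U$ splits, and $\pi_*$ is injective on $\Ext_U^{d-1}(X,X)$. Hence $rc=0$ in this group.

The sheaf $V|_U$ is supported at finitely many closed points of $U$, which lie in $\Spec T_f$ by (b). On $\Spec T_f$ it is resolved by the Koszul complex on the elements $y_i-s_i$. So $V|_U$ is perfect and $X|_U$ is locally free. Projection onto the top term of the Koszul complex defines a morphism $\kappa:V|_U\to\OO_U[d-1]$; here we use that morphisms out of $V|_U$ can be computed on any open neighborhood of its support. For $\phi\in V$, let $p_\phi:T\to V$ send $1$ to $\phi$. Put $c_V=W\otimes_A^{\mathbf L}\epsilon\in\Ext_T^{d-1}(V,V)$. The definition of $\epsilon$ shows that $\phi c_V=p_\phi\circ\kappa$ on $U$. Therefore
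$$
\tr(\phi c_V)=\pm\kappa\circ p_\phi\in H^{d-1}(U,\OO_U).
$$

We compute this trace in a second way. Let $\widetilde E$ be the complex $\widetilde X\to\widetilde F_{d-1}\to\cdots\to\widetilde F_0$. Then $E=\widetilde E/\n\widetilde E$ is a resolution of $V$. Lift multiplication by $\phi$ to a chain endomorphism of $E$, and let $\phi_X$ be its component on $X$. Tensoring $\widetilde E$ with a Yoneda extension of finite length modules representing $\epsilon$ gives a Yoneda extension of complexes. This is a lift of $c_V$ to the filtered derived category, for the brutal filtration of $E$. It induces $c$ on $X$. It induces zero on the other terms, since they are free over $T$ and $d-1>0$. By additivity of traces, $\tr(\phi c_V)=\pm\tr(\phi_Xc)$. As $rc=0$ on $U$, we conclude that
\begin{equation}\label{zero}
r\cdot\kappa\circ p_\phi=0\quad\text{for all }\phi\in V.
\end{equation}

{\em Step 4. Duality.}
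Let $D$ be the dualizing complex of $T$ relative to $k$. Thus $H^{-d}(D)=\omega_T$, and $\mathbf R\Gamma_\m D$ is the injective hull $I$ of the residue field, placed in degree zero. The form $\alpha$ defines a morphism $T\to\omega_T\to D[-d]$. Put
$$
\beta=\alpha\circ\kappa\in H^{-1}(U,\RHom_T(V,D)).
$$
The ring $V$ is finite over both $T$ and $W$, and $W$ is essentially smooth over $k$ along $V$. Computing the dualizing complex of $V$ in these two ways \cite{Ha} gives
$$
\RHom_T(V,D)\cong\RHom_W(V,\Omega_W^d[d])\cong(\Omega_W^d\otimes_WV)[1].
$$
The first isomorphism becomes the identity after inverting $f$, and the second is given by the Koszul complex. So $\beta$ corresponds to $\pm\overline\alpha$. By \eqref{notin}, $\beta$ does not come from $H^{-1}(\RHom_T(V,D))$. Hence its image under the connecting map of local cohomology,
$$
\partial\beta\in H_\m^0(\RHom_T(V,D))=\Hom_T(V,I),
$$
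is nonzero. By naturality, however, its value at $\phi\in V$ is $\partial(\beta\circ p_\phi)$, and $\beta\circ p_\phi=\sigma\circ(r\cdot\kappa\circ p_\phi)$ vanishes by \eqref{zero}. This contradiction shows that $rc\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $r\in\ca_G^{d+1}(R)$, and suppose that $r\notin\J(R)$. Choose $v$ with $v(r)+a_R(v)\le0$, and let $\p$ be its center. Its height $h$ is at least two, because a prime divisor of $\Spec R$ has log discrepancy one. Applying Proposition \ref{change}(2) along a chain of length $d-h$ from $\p$ to the maximal ideal, we get $r\in\ca_{G_\p}^{h+1}(R_\p)$. The ring $R_\p$ inherits the hypotheses on $R$, so we may assume that $\p$ is maximal.

Take $X$ and $c$ from Proposition \ref{family} with $\G=\{G\}$. By Proposition \ref{interp}, $r:X\to X$ factors through a $G$-complex of length $d-2$. Lemma \ref{ghost} gives $rc=0$, a contradiction.
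\end{proof}

We can now characterize log terminal singularities by the invariants of \cite{DT}.

\begin{cor}\label{radiff}
Let $R$ be as in Theorem \ref{main}. Suppose that $\omega_R$ is locally free on the punctured spectrum and that the index one cover is Cohen-Macaulay. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $R$ is log terminal;
\item $\rank\CM(R)\le d-2$;
\item $\size\CM(R)\le d-2$.
\end{enumerate}
If the residue field is uncountable, they are also equivalent to:
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{3}
\item $\radius\CM(R)\le d-2$.
\end{enumerate}
\end{cor}

\begin{proof}
Corollary \ref{corI} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)\Rightarrow(4)$ always holds. Under (3), respectively (4), we have $\CM(R)\subseteq|\G|_{d-1}$ for a finite, respectively countable, set $\G$. If $R$ is not log terminal, Proposition \ref{family} with $r=1$ gives a module $X\in\CM(R)$ with a nonzero product of $d-1$ $\G$-ghosts. This contradicts Lemma \ref{ghost}, applied to the identity of $X$.
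\end{proof}

\section{Some remarks and open questions}\label{last}

We first show that the bound on the radius is optimal.

\begin{ex}\label{sharp}
Let $d\ge2$, and let $R$ be the quotient of $\CC[[x_1,\dots,x_{2d-1}]]$ by $d-1$ general quadrics. It is the completed cone over a smooth variety with canonical bundle $\OO(-1)$, so it is the completion of a log terminal ring of dimension $d$. By \cite{BIKO}, the stable category $\underline{\CM}(R)$ of a complete local complete intersection of codimension $c$ has dimension at least $c-1$. This dimension is at most $\radius\CM(R)$ by \cite[Proposition 2.4]{DT}. So Corollary \ref{corI} gives
$$
\dim\underline{\CM}(R)=\radius\CM(R)=\size\CM(R)=\rank\CM(R)=d-2.
$$
In particular, the equality asked about in \cite[Question 2.6]{DT} holds for these rings.
\end{ex}

In prime characteristic, Frobenius pushforwards are known to generate the derived category \cite{BILMP}. They also provide an explicit module $G$.

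\begin{rem}
Let $R$ be a strongly $F$-regular complete local domain of dimension $d\ge2$ with perfect residue field. By \cite[5.15]{W}, there is a nonzero $c\in\ca^{d+1}(R)$. Choose a power $q$ of the characteristic and an $R$-linear map $\psi:R^{1/q}\to R$ with $\psi(c^{1/q})=1$. Let $X$ be reflexive and put $X'=(X\otimes_RR^{1/q})^{**}$. The composite
$$
X\to X'\xrightarrow{c^{1/q}}X'\xrightarrow{1\otimes\psi}X
$$
is the identity. By Proposition \ref{interp} over $R^{1/q}$, the middle map factors through an $R^{1/q}$-complex of length $d-2$. So the conclusions of Corollary \ref{corI} hold with $G=R^{1/q}$. The converse fails in small characteristic: all rational double points have finite representation type \cite{AV}, but some are not $F$-regular.
\end{rem}

Our proof in characteristic zero does not describe $G$, and it needs the index one cover. In the converse, the hypothesis on the punctured spectrum is used only in Step 3 of Proposition \ref{family}. We do not know the answers to the following.

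\begin{ques}
Let $R$ be an algebraic normal local domain of dimension $d\ge2$.
\begin{enumerate}[(1)]
\item Suppose that $(\Spec R,\Delta)$ is Kawamata log terminal for some boundary $\Delta$, but that $R$ is not $\QQ$-Gorenstein. Is $\rl\Rf(R)=d-2$?
\item Does Theorem II hold without the hypothesis on the punctured spectrum?
\item If $R$ is log terminal, can $G$ be constructed explicitly, or its rank be bounded in terms of invariants of the singularity?
\end{enumerate}
\end{ques}

\begin{thebibliography}{99}
\bibitem{AV}
M. Artin; J.-L. Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. 270 (1985), 79--82.
\bibitem{A}
M. Auslander, \emph{Rational singularities and almost split sequences}, Trans. Amer. Math. Soc. 293 (1986), 511--531.
\bibitem{AB}
M. Auslander; R.-O. Buchweitz, \emph{The homological theory of maximal Cohen-Macaulay approximations}, M\'em. Soc. Math. France (N.S.) 38 (1989), 5--37.
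\bibitem{AILN}
L. L. Avramov; S. B. Iyengar; J. Lipman; S. Nayak, \emph{Reduction of derived Hochschild functors over commutative algebras and schemes}, Adv. Math. 223 (2010), 735--772.
\bibitem{BFK}
M. Ballard; D. Favero; L. Katzarkov, \emph{Orlov spectra: bounds and gaps}, Invent. Math. 189 (2012), 359--430.
\bibitem{BILMP}
M. Ballard; S. B. Iyengar; P. Lank; A. Mukhopadhyay; J. Pollitz, \emph{High Frobenius pushforwards generate the bounded derived category}, \texttt{arXiv:2303.18085}.
\bibitem{BIKO}
P. A. Bergh; S. B. Iyengar; H. Krause; S. Oppermann, \emph{Dimensions of triangulated categories via Koszul objects}, Math. Z. 265 (2010), 849--864.
\bibitem{CHSW}
G. Corti\~nas; C. Haesemeyer; M. Schlichting; C. Weibel, \emph{Cyclic homology, cdh-cohomology and negative $K$-theory}, Ann. of Math. (2) 167 (2008), 549--573.
\bibitem{CHWW}
G. Corti\~nas; C. Haesemeyer; M. E. Walker; C. Weibel, \emph{Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math. 181 (2010), 421--448.
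\bibitem{D}
H. Dao, \emph{Remarks on non-commutative crepant resolutions of complete intersections}, Adv. Math. 224 (2010), 1021--1030.
\bibitem{DITW}
H. Dao; O. Iyama; R. Takahashi; M. Wemyss, \emph{Gorenstein modifications and $\QQ$-Gorenstein rings}, J. Algebraic Geom. 29 (2020), 729--751.
\bibitem{DT}
H. Dao; R. Takahashi, \emph{The radius of a subcategory of modules}, Algebra Number Theory 8 (2014), 141--172.
\bibitem{DT2}
H. Dao; R. Takahashi, \emph{Upper bounds for dimensions of singularity categories}, C. R. Math. Acad. Sci. Paris 353 (2015), 297--301.
\bibitem{E}
H. Esnault, \emph{Reflexive modules on quotient surface singularities}, J. Reine Angew. Math. 362 (1985), 63--71.
\bibitem{Ha}
R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Mathematics, 20, Springer, 1966.
\bibitem{He}
J. Herzog, \emph{Ringe mit nur endlich vielen Isomorphieklassen von maximalen, unzerlegbaren Cohen-Macaulay-Moduln}, Math. Ann. 233 (1978), 21--34.
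\bibitem{Il}
L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Mathematics, 239, Springer, 1971.
\bibitem{IY}
C. Ingalls; T. Yasuda, \emph{Log centres of noncommutative crepant resolutions are Kawamata log terminal: remarks on a paper of Stafford and Van den Bergh}, \texttt{arXiv:2302.08376}.
\bibitem{IT}
S. B. Iyengar; R. Takahashi, \emph{Annihilation of cohomology and strong generation of module categories}, Int. Math. Res. Not. IMRN (2016), 499--535.
\bibitem{KM}
J. Koll\'ar; S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, 134, Cambridge University Press, 1998.
\bibitem{LT}
M. Land; G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. (2) 190 (2019), 877--930.
\bibitem{LS}
W. L\"uck; W. Steimle, \emph{A twisted Bass-Heller-Swan decomposition for the algebraic $K$-theory of additive categories}, Forum Math. 28 (2016), 129--174.
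\bibitem{M}
D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969), 195--204.
\bibitem{O}
S. Oppermann, \emph{Lower bounds for Auslander's representation dimension}, Duke Math. J. 148 (2009), 211--249.
\bibitem{Q}
D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Mathematics, 341, Springer, 1973, 85--147.
\bibitem{R}
R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008), 193--256.
\bibitem{SV}
J. T. Stafford; M. Van den Bergh, \emph{Noncommutative resolutions and rational singularities}, Michigan Math. J. 57 (2008), 659--674.
\bibitem{V}
M. Van den Bergh, \emph{Non-commutative crepant resolutions}, The legacy of Niels Henrik Abel, Springer, 2004, 749--770.
\bibitem{Wal}
F. Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. (2) 108 (1978), 135--256.
\bibitem{W}
H.-J. Wang, \emph{On the Fitting ideals in free resolutions}, Michigan Math. J. 41 (1994), 587--608.
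\end{thebibliography}
\end{document}
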